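\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Af}{\mathbf{A}_f}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\TT}{\mathbf{T}_{00}}
\newcommand{\OC}{\mathbf{OC}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xb}{\overline{\mathcal{X}}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\hO}{\widehat{\mathscr{O}}}
\newcommand{\fs}{\mathfrak{s}}
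\newcommand{\fz}{\mathfrak{z}}
\newcommand{\uom}{\underline{\omega}}
\newcommand{\tr}{{}^{\mathtt{t}}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\proet}{\text{\rm pro\'et}}
\newcommand{\proket}{\text{\rm prok\'et}}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\hT}{ht}
\DeclareMathOperator{\edge}{edge}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Iw}{Iw}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dlog}{dlog}

\title[The overconvergent Eichler--Shimura morphism via period matrices]{Period matrices and the overconvergent Eichler--Shimura morphism for Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
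We give a short proof of the theorem of Diao--Rosso--Wu that there is a Hecke- and Galois-equivariant Eichler--Shimura morphism from the overconvergent cohomology of a Siegel modular variety to the space of overconvergent Siegel modular forms, in every genus and in families of weights. We construct the form one Taylor coefficient at a time, from the Hodge--Tate edge map with trivial coefficients on the open variety. A Cauchy estimate then extends it to the boundary. The proof needs neither the pro-Kummer \'etale site nor a projection formula for Banach sheaves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Eichler--Shimura isomorphism describes the cohomology of a modular curve $X$ in terms of modular forms. Its $p$-adic counterpart, due to G.~Faltings \cite{Fal}, contains a Hecke- and Galois-equivariant surjection
\[
H^1_{\et}(X_{\Cp},\Sym^kT_pE)\otimes\Cp\longrightarrow H^0(\overline X_{\Cp},\uom^{k+2})(-1).
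\]
F.~Andreatta, A.~Iovita and G.~Stevens \cite{AIS15} interpolated this map in the weight. P.~Chojecki, D.~Hansen and C.~Johansson \cite{CHJ} then described the interpolation on compact Shimura curves by means of the Hodge--Tate period map. The case of Siegel modular varieties of arbitrary genus $g$ is due to H.~Diao, G.~Rosso and J.-F.~Wu \cite{DRW}. Our purpose is to give a simpler proof of their theorem.

\subsection{The overconvergent Eichler--Shimura morphism}

Put $n=g(g+1)/2$. Let $(R,\kappa)$ be a small weight, and let $w\geq r$ be radii adapted to it (\S\ref{ss:weights}). Write $\OC^r_{\kappa,\Cp}$ for the overconvergent cohomology in degree $n$, and $M^\kappa_w$ for the space of $w$-overconvergent Siegel modular forms, both at strict Iwahori level. The theorem provides a morphism
\[
\ES_\kappa:\OC^r_{\kappa,\Cp}\longrightarrow M_w^{\kappa+g+1}(-n)
\]
with the following properties:
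\begin{itemize}
\item it is Hecke- and Galois-equivariant;
\item it commutes with base change in the weight;
\item it sends compactly supported classes to cuspforms;
\item at a dominant algebraic weight it factors through the classical Eichler--Shimura morphism, so that its image consists of classical forms.
\end{itemize}
These assertions are Theorems \ref{thm:main} and \ref{thm:classical} below. They are proved for all $g$, all odd $p$, and the whole range of $r$ and $w$ allowed in \cite{DRW}. They also hold for the pro-Kummer \'etale cohomology group that serves as the source in the introduction of \emph{op.\ cit.}, and the morphism is the one constructed there (Remark \ref{rem:same}). See Remark \ref{rem:normalisation} for a point about the normalisation of Hecke operators. The comparison of $M_w^\kappa$ with the forms of \cite{AIP} for $p>2g$ is a separate result of \cite{DRW}, which we neither use nor reprove.

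\subsection{The method and its relation to earlier work}

In \cite{DRW}, an explicit integral kernel defines a map between two sheaves of infinite rank on the pro-Kummer \'etale site of a toroidal compactification. Most of the effort goes into turning this map into a modular form. That step uses the primitive comparison theorem for log adic spaces \cite{DLLZ}, a logarithmic version of Scholze's isomorphism $R^n\nu_*\hO\cong\Omega^n(-n)$, a projection formula for ``admissible'' Banach sheaves, and an auxiliary torsor by which the automorphic sheaves are shown to satisfy that formula. We keep the kernel and replace these four ingredients by two observations.

\emph{The coefficients can be made trivial.} Choose locally a basis $s$ of the Hodge bundle at finite level, and let $P_s$ be the $g\times 2g$ matrix of the Hodge--Tate map in this basis. When the kernel is written in terms of $P_s$, each of its Taylor coefficients is an equivariant map from distributions to \emph{scalar} functions at infinite level. Hence it carries a cohomology class to a class with trivial coefficients, and so to an $n$-form. This operation is bounded, so the resulting Taylor series converges. A single matrix identity, $P_s\gamma=\beta P_{s'}$, then gives the gluing, the automorphy, and the equivariance for all Hecke operators.

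\emph{The logarithmic poles come for free.} The circles $|q|=|a|$ in a punctured disc are isomorphic to one another by rescaling, which preserves $\dlog q$. The forms attached to integral classes therefore satisfy the same bound on all of these circles. By Cauchy's estimate they have at most logarithmic poles.

Apart from what is needed to define the two sides, the only input from $p$-adic Hodge theory is Scholze's computation with trivial coefficients on a smooth affinoid (Theorem \ref{thm:scholze}).

The boundary is singled out in \cite[\S1.2]{CHJ} as the obstacle to treating modular curves, and a logarithmic site is proposed there as the remedy. J.~E.~Rodr\'iguez Camargo \cite{RC23} (for $\GL_2$) and Diao--Rosso--Wu \cite{DRW25} (for $\GSp_4$) work on that site. They also interpolate the other pieces of the Eichler--Shimura decomposition, which we do not consider. R.~Zhao \cite{Zhao} treats compact unitary Shimura varieties using the projection formula of \cite{DRW}. For completed cohomology there is a different approach through geometric Sen theory \cite{Pan,RC22,BCGP}.

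Several ideas below are borrowed. The kernel is that of \cite[\S5.2]{DRW}; for $g=1$ it appears in \cite{CHJ} and goes back to Stevens. Evaluating a form of $p$-adic weight on bases close to the Hodge--Tate basis is the idea of \cite{Pil,AIS14,AIP}, and approximating that basis at finite level occurs in \cite[\S2]{CHJ}. Extension of bounded forms across the boundary is used in \cite{AIP} and \cite{DRW} to define Hecke operators. The contribution of this paper is the use of the two observations above to construct the morphism itself.

\subsection{Plan of the paper}

In \S\ref{s:siegel} we recall the Siegel tower and introduce the period matrices. In \S\ref{s:objects} we recall the source and the target of $\ES_\kappa$. The theorem is proved in \S\ref{s:ES}. Appendix \ref{s:appendix}, which is independent of the rest, contains the two estimates on the edge map.

\section*{Conventions and notations}
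\begin{itemize}
\item We fix $g\geq1$, an odd prime $p$, and an integer $N\geq3$ prime to $p$. We write $G_{\Q_p}$ for the absolute Galois group of $\Q_p$, and normalise $|p|=p^{-1}$.
\item Adic spaces live over $\Cp$. The letter $B$ denotes a uniform $\Cp$-Banach algebra with its spectral norm, and $B^\circ$ is its unit ball.
\item The transpose of $\beta$ is $\tr\beta$. A basis of a vector bundle is written as a row.
\item We fix a basis of $\Z_p(1)$ and display Tate twists only where the Galois action matters.
\end{itemize}

\section{Siegel modular varieties and their period matrices}\label{s:siegel}

In this section we collect the geometric facts that we need.

\subsection{The Siegel tower}\label{ss:tower}

Let $G=\GSp_{2g}$ be the group of similitudes of $\left(\begin{smallmatrix}0&-J\\J&0\end{smallmatrix}\right)$, where $J$ is the anti-diagonal matrix with entries $1$. Let $\varsigma$ be the similitude character. Let $\Iw^+\subset G(\Z_p)$ and $\Iw^+_{\GL_g}\subset\GL_g(\Z_p)$ be the \textbf{strict Iwahori subgroups}, consisting of the matrices that are diagonal modulo $p$. Put $K=K^p\Iw^+$, where $K^p\subset G(\Af^p)$ is the principal congruence subgroup of level $N$. A \textbf{level} is an open subgroup $L=L^pL_p$ of $K$. It is \textbf{principal} if $L=K^p\Gamma(p^m)$ with $m\geq1$. Set
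\[
u_i=\diag(1_i,\ p1_{2g-2i},\ p^21_i)\quad(1\leq i<g),\qquad u_g=\diag(1_g,\ p1_g),
\]
and let $u_i^\square$ be the upper left $g\times g$ block of $u_i$. Let $\Delta\subset G(\Af)$ be the monoid generated by $\Iw^+$, the $u_i$ and $G(\Af^p)$. When $\gamma\in\Delta$ occurs in a matrix formula, we mean its $p$-component $\left(\begin{smallmatrix}\gamma_a&\gamma_b\\\gamma_c&\gamma_d\end{smallmatrix}\right)$.

Let $\X_L$ be the adic Siegel modular variety of level $L$. It classifies principally polarised abelian varieties $(A,\lambda)$ with an $L$-orbit of similitudes $\alpha$ from the column vectors $\widehat\Z^{2g}$ onto the Tate module of $A$. This moduli problem is defined over $\Q_p$, which fixes the Galois action. For $\gamma\in G(\Af)$ with $\gamma^{-1}L\gamma\subset L'$, there are a finite \'etale map $\gamma:\X_L\to\X_{L'}$ and a quasi-isogeny $\phi_\gamma:\gamma^*A\to A$ such that
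\[
\phi_\gamma\circ\gamma^*\alpha=\alpha\circ\gamma,\qquad \phi_\gamma^*\lambda=\|\varsigma(\gamma)\|^{-1}\gamma^*\lambda .
\]
Here $\|\cdot\|:\Af^\times\to\Q_{>0}$ is the adelic norm. Let $\uom$ be the bundle of invariant differentials of $A^\vee\cong A$. The dual of $\phi_\gamma$ identifies $\gamma^*\uom$ with $\uom$, and we pull back sections of $\uom$ through this identification.

Fix a smooth admissible cone decomposition, and let $\Xb_L$ be the toroidal compactification, for $L=K$ or $L$ principal. The bundle $\uom$ extends to these compatibly. For principal $L$ the space $\Xb_L$ is smooth, its boundary $\cZ$ has normal crossings, and its quotient by $K/L$ is $\Xb_K$. Moreover, there is a Kodaira--Spencer isomorphism $\KS:\Sym^2\uom\cong\Omega^1(\log\cZ)$, compatible with change of level \cite[Ch.~IV, \S\S5--6]{FC}. A local basis $s$ of $\uom$ thus gives a basis $\theta_s=\bigwedge_{i\leq j}\KS(s_is_j)$ of $\Omega^n(\log\cZ)$. We have
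\begin{equation}\label{eq:KS}
\theta_{s\beta}=\det(\beta)^{g+1}\theta_s\quad(\beta\in\GL_g(\sO)),\qquad \gamma^*\theta_s=\|\varsigma(\gamma)\|^{n}\,\theta_{\gamma^*s}.
\end{equation}
The second identity, on the open variety, holds because $\KS(s_is_j)=\langle s_i,\nabla s_j\rangle_\lambda$ is linear in the polarisation.

\begin{Theorem}[Pilloni--Stroh {\cite[\S1 and Corollaire 4.14]{PS}}]
There is a perfectoid space $\Xb_\infty\sim\varprojlim_m\Xb_{K^p\Gamma(p^m)}$. The composite of $\alpha$ with the Hodge--Tate map $T_pA\to\uom$ extends to a surjection $\HT:\sO^{2g}\to\uom$ on $\Xb_\infty$.
\end{Theorem}

For an affinoid open $V$ at finite level, let $V_\infty$ be its preimage at infinite level at $p$. We call $V$ \textbf{good} if $V_\infty$ is affinoid and the functions of finite level are dense in $\sO(V_\infty)$. The relation $\sim$ implies that the $V_\infty$ with $V$ good form a basis of the topology. It also implies that $V_\infty\to V$ is surjective, so that $\sO(V)\to\sO(V_\infty)$ is isometric.

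We call the complement of the boundary the \textbf{interior}. On the interior we allow arbitrary levels; shrinking $L^p$ only replaces the infinite level space by a finite \'etale cover. Good affinoids are stable under passing to rational subsets, under shrinking the level, and, in the interior, under $G(\Af)$.

\begin{Lemma}\label{lem:dense}
A function on an open subset of $\Xb_\infty$ that vanishes on the interior is zero.
\end{Lemma}
\begin{proof}
Let $f\in\sO(V_\infty)$ be such a function, with $V$ good. Choose $f'$ of finite level with $|f-f'|\leq\epsilon$. Then $|f'|\leq\epsilon$ off the boundary divisor, and hence everywhere. Thus $|f|\leq\epsilon$ for every $\epsilon>0$.
\end{proof}

\subsection{Charts and period matrices}

Let $w\geq1$ be rational. The \textbf{$w$-ordinary locus} $\Xb_{\infty,w}$ is the open set where
\[
\HT=\fs\cdot(1_g\ \ \fz),
\]
with $\fs$ a basis of $\uom$ and $\fz$ a $g\times g$ matrix whose entries lie within $p^{-w}$ of $\Z_p$. The functoriality of the Hodge--Tate map says that
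\begin{equation}\label{eq:HT}
\gamma^*\HT=\HT\cdot\gamma .
\end{equation}
Putting $j(\gamma)=\gamma_a+\fz\gamma_c$, this reads $\gamma^*\fs=\fs\,j(\gamma)$ and $\gamma^*\fz=j(\gamma)^{-1}(\gamma_b+\fz\gamma_d)$. So $\Iw^+$ preserves $\Xb_{\infty,w}$, and $\Delta$ maps its interior into itself. These are the objects of \cite[\S2.5]{DRW}, where the dual of our $\alpha$ is taken as the level structure.

Let $\cI(B)=\Iw^+_{\GL_g}+p^wM_g(B^\circ)$. This is a group.

\begin{Definition}
A \textbf{chart} of level $L$ is a good affinoid $V$ of level $L$ with $V_\infty$ in the $w$-ordinary locus, together with a basis $s$ of $\uom$ on $V$, such that
\[
\fz\in M_g(\Z_p)+p^wM_g(\sO(V_\infty)^\circ),\qquad \fs=sh\ \text{ with }\ h\in\cI(\sO(V_\infty)).
\]
If $L$ is not principal, we require $V$ to lie in the interior. The \textbf{period matrix} of the chart is $P_s=h\cdot(1_g\ \ \fz)$, so that $\HT=sP_s$.
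\end{Definition}

\begin{Lemma}\label{lem:charts}
Charts of principal level cover $\Xb_{\infty,w}$. On a chart of level $L$ we have $\gamma^*P_s=P_s\gamma$ for all $\gamma\in L_p$.
\end{Lemma}
\begin{proof}
Near a given point, choose a good $V$ on which the condition on $\fz$ holds and $\uom$ has a basis $s_0$. Write $\fs=s_0h_0$. By density there is a matrix $h_1$ of finite level with $h_0^{-1}h_1\equiv1\pmod{p^w}$. Pass to that level and take $s=s_0h_1$. The second assertion follows from \eqref{eq:HT}, as $L_p$ fixes $s$.
\end{proof}

\section{Overconvergent forms and overconvergent cohomology}\label{s:objects}

This section recalls the definitions of \cite[\S\S3.1, 3.2, 4, 5.1]{DRW}.

\subsection{Weights}\label{ss:weights}

Let $(R,\kappa)$ be a \textbf{small weight}. Thus $R$ is a reduced, $p$-torsion free, finite algebra over some $\Z_p[\![T_1,\dots,T_d]\!]$, with its profinite topology, and $\kappa=(\kappa_1,\dots,\kappa_g)$ is a tuple of locally analytic characters $\Z_p^\times\to R^\times$. We fix an integer $r\geq1$ and a rational number $w\geq r$ such that
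\begin{equation}\label{eq:analytic}
\kappa_i(1+p^rT)\in R\langle T\rangle\qquad(1\leq i\leq g),
\end{equation}
where $R\langle T\rangle$ is the $p$-adic completion of $R[T]$. In \cite{DRW} this is the role of the hypothesis $w\geq r\geq1+r_{\mathcal U}$; see \S3.1 there and \cite[Proposition 2.6]{CHJ}.

With the customary convention $\kappa_i(p)=1$, the series \eqref{eq:analytic} extend $\kappa_i$ to a character of $\Q_p^\times(1+p^rB^\circ)$. Its values lie in the $p$-adic completion of $B^\circ\otimes R$. Let $\cB(B)\subset\GL_g(B)$ be the group of upper triangular matrices $b$ with diagonal entries in $\Q_p^\times(1+p^rB^\circ)$, and put $\kappa(b)=\prod_i\kappa_i(b_{ii})$.

The mixed completed tensor product is $B\hot R=(\varprojlim_IB^\circ\otimes R/I)[1/p]$, where $I$ runs through the open ideals. As a topological $\Z_p$-module, $R$ is a product of copies of $\Z_p$, and accordingly $B\hot R$ is a space of bounded families in $B$ \cite[Propositions 6.2 and 6.4]{CHJ}. In intrinsic terms, if $R^*=\Hom^{\rm cts}_{\Z_p}(R,\Z_p)$, then
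\begin{equation}\label{eq:tensor}
B\hot R=\{\text{bounded $\Z_p$-linear maps }R^*\to B\}.
\end{equation}
We write $\ell(f)\in B$ for the value of $f$ at $\ell\in R^*$.

\subsection{Overconvergent Siegel modular forms}\label{ss:forms}

Let $\cN(B)$ be the set of lower triangular unipotent $g\times g$ matrices whose entries below the diagonal lie in $pZ+p^wB^\circ$, with $Z=\Z_p$. These are points of a finite disjoint union $\cN$ of polydiscs. Let $C_\kappa(B)$ be the space of analytic functions on $\cN$ with coefficients in $B\hot R$.\footnote{One may instead measure the radius in the matrix entries divided by $p$, as is also done in \cite[\S3.1]{DRW}. Our analyticity condition is the stronger one, so the results hold with either convention.} Such a function is determined by its values on $\cN(\Z_p)$. We extend it to $\cN(B)\cB(B)$ by the rule $f(yb)=\kappa(b)f(y)$.

Let $\beta$ lie in the monoid generated by $\cI(B)$ and the $u_i^\square$. Left multiplication by $\tr\beta$ preserves $\cN\cB$: for $\cI(B)$ this is the Iwahori decomposition, and for $u=u_i^\square$ we have $uy=(uyu^{-1})u$. The monoid therefore acts on $C_\kappa(B)$ by
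\[
(\rho_\kappa(\beta)f)(y)=f(\tr\beta\,y).
\]
On a chart, $j(\gamma)$ lies in this monoid for every $\gamma\in\Delta$. This is clear for the generators, and $j(\gamma\gamma')=j(\gamma)\,\gamma^*j(\gamma')$.

\begin{Definition}
The space $M_w^\kappa$ of \textbf{$w$-overconvergent Siegel modular forms} consists of the sections $f$ of $C_\kappa(\sO)$ over $\Xb_{\infty,w}$ that are fixed by $\Iw^+$ under the action
\[
\gamma\cdot f=\rho_\kappa(j(\gamma))\,\gamma^*f .
\]
A \textbf{cuspform} is a form that vanishes on the boundary.
\end{Definition}

This is the space denoted by $H^0(\Xb_{\Iw^+,w},\uom^\kappa_w)$ in \cite{DRW}. On the interior, the same formula defines an action of $\Delta$.

The spaces $C_{\kappa+g+1}$ and $C_\kappa$ consist of the same functions on $\cN$. The operator $\rho_{\kappa+g+1}(\beta)$ is $\rho_\kappa(\beta)$ times the $(g+1)$-st power of the unit part of $\det\beta$. We shall write a form $f$ of weight $\kappa+g+1$ as the $C_\kappa$-valued $n$-form $F=f\theta_{\fs}$, and we put $\gamma\cdot F=\rho_\kappa(j(\gamma))\gamma^*F$. By \eqref{eq:KS} we have $\gamma^*\theta_\fs=\|\varsigma(\gamma)\|^n\det(j(\gamma))^{g+1}\theta_\fs$. Hence
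\[
\gamma\cdot(f\theta_\fs)=\varepsilon(\gamma)\,(\gamma\cdot f)\,\theta_\fs,
\]
where $\varepsilon$ is multiplicative, trivial on $\Iw^+$, and
\[
\varepsilon(u_i)=p^{-i(g+1)}\quad(i<g),\qquad\varepsilon(u_g)=p^{-n},\qquad\varepsilon(\gamma)=\|\varsigma(\gamma)\|^n\quad(\gamma\in G(\Af^p)).
\]
For $\gamma\in\Delta$, write $K\gamma K=\bigsqcup_t\gamma_tK$. The \textbf{Hecke operator} $T_\gamma$ is given on the interior by $T_\gamma F=\sum_t\gamma_t\cdot F$. In particular $U_{p,i}=T_{u_i}$.

\begin{Remark}\label{rem:normalisation}
In terms of $f$, the operator $T_\gamma$ carries the factor $\varepsilon(\gamma)$. This is the normalisation for which the Kodaira--Spencer isomorphism is Hecke-equivariant, as the proof of \cite[Lemma 5.2.2]{DRW} requires. The formulas displayed in \cite[\S3.2]{DRW} show no factor away from $p$, and have $(g-i)(g+1)$ in place of $i(g+1)$; the two exponents agree for $g\leq2$. With those formulas taken literally, equivariance holds up to the corresponding explicit scalars.
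\end{Remark}

\subsection{Overconvergent cohomology groups}

Let $\TT$ be the set of $2g\times g$ matrices $x=\binom{x_a}{x_c}$ over $\Z_p$ such that $x\equiv\binom{1}{0}\pmod p$, the block $x_a$ is lower triangular unipotent, and $\tr x_aJx_c$ is symmetric. These are the first $g$ columns of the lower triangular unipotent elements of $\Gamma(p)$. The root coordinates, divided by $p$, identify $\TT$ with $\Z_p^{g^2}$.

Let $A^\circ$ be the module of functions $\TT\to R$ that are given on each coset $\{a+p^r\xi\}$ by an element of $R\langle\xi\rangle$. Extend these functions by $f(xb)=\kappa(b)f(x)$ for upper triangular $b\in\GL_g(\Q_p)$. Then $f\mapsto f(\gamma\,\cdot\,)$ preserves $A^\circ$ for $\gamma\in\Delta$. The module of \textbf{$r$-analytic distributions} is
\[
D=\Hom_R(A^\circ,R),\qquad \int f(x)\,d(\gamma\mu)=\int f(\gamma x)\,d\mu .
\]
It is a product of copies of $R$, hence profinite, and the action of $\Delta$ is continuous; see \cite{AS,Han,CHJ}. It is the module $D^{r,\circ}_\kappa(\mathbf T_0,R)$ of \cite{DRW}. Write $D=\varprojlim_jD_j$ with finite $R[\Iw^+]$-module quotients $D_j$, and let $\sD_j$ be the associated \'etale sheaves. Nothing below depends on the choice of the $D_j$.

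\begin{Definition}
For a level $L$, put
\[
\HH(L)=\varprojlim_jH^n_{\et}(\X_L,\sD_j\otimes_{\Z_p}\sO^+).
\]
Let $\iota:\X_K\to\Xb_K$ be the inclusion. A class $c=(c_j)\in\HH(K)$ is \textbf{compactly supported} if each $c_j$ comes from $H^n_{\et}(\Xb_K,\iota_!(\sD_j\otimes\sO^+))$.
\end{Definition}

Let $\gamma\in\Delta$, $\gamma^{-1}L\gamma\subset L'$ and $c\in\HH(L')$. Pulling back along $\gamma:\X_L\to\X_{L'}$ and applying $\gamma:D\to D$ to the coefficients gives a class $\gamma\cdot c\in\HH(L)$. For $c\in\HH(K)$, the class $T_\gamma c$ is the trace of $\gamma\cdot c$ from level $K\cap\gamma K\gamma^{-1}$. Its pullback to a sufficiently small level is $\sum_t\gamma_t\cdot c$.

The two groups used as sources in \cite{DRW} both map to $\HH(K)[1/p]$:
\begin{equation}\label{eq:sources}
\OC^r_{\kappa,\Cp}:=\Big(\varprojlim_jH^n_{\et}(\X_K,\sD_j)\otimes\mathcal O_{\Cp}\Big)[\tfrac1p]\longrightarrow\HH(K)[\tfrac1p]\longleftarrow H^n_{\proket}(\Xb_K,\sO\!\sD^r_\kappa).
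\end{equation}
The first arrow is induced by $\mathcal O_{\Cp}\to\sO^+$, and it takes cohomology with compact support to compactly supported classes. For the second, $\sO\!\sD^r_\kappa$ is by definition $(\varprojlim_j\iota_*\sD_j\otimes\sO^+)[1/p]$. As $\Xb_K$ is quasi-compact and quasi-separated, inverting $p$ commutes with cohomology, and one projects to the $j$-th term and restricts to $\X_K$. Both arrows respect the Hecke and Galois actions and base change. It therefore suffices to define $\ES_\kappa$ on $\HH(K)$.

\section{The overconvergent Eichler--Shimura morphism}\label{s:ES}

We first pair a cohomology class with scalar periods. We then apply this pairing to the Taylor coefficients of the kernel.

\subsection{Pairing a class with a period}\label{ss:pairing}

Let $(V,s)$ be a chart of level $L$, let $V^\circ=V\smallsetminus\cZ$, and let $c\in\HH(L)$.

\begin{Definition}
A \textbf{period} is a continuous $L_p$-equivariant $\Z_p$-linear map $\varphi:D\to\sO(V_\infty)$. An \textbf{$R$-period} is a bounded $\Z_p$-linear map $\varphi:D\to\sO(V_\infty)\hot R$ such that $\ell\circ\varphi$ is a period for every $\ell\in R^*$. Both form Banach spaces under the supremum norm.
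\end{Definition}

Let $\varphi$ be a period of norm at most $1$. Modulo $p^m$, it factors through some finite $D_j$. Since $V$ is good, its finitely many values lie in the subring $\sO(V')^\circ/p^m$ of $\sO(V_\infty)^\circ/p^m$, for a cover $V'\to V$ in the tower. We may take $V'$ to be Galois over $V^\circ$ and to trivialise $\sD_j$. By Galois descent, $\varphi$ gives a map
\[
\sD_j\otimes\sO^+\longrightarrow\sO^+/p^m
\]
of \'etale sheaves on $V^\circ$. These maps are compatible as $m$ varies, so they send $c$ to a class $\varphi_*c\in\varprojlim_mH^n_{\et}(V^\circ,\sO^+/p^m)$. Lemma \ref{lem:bounded} and Proposition \ref{prop:log} attach to it a logarithmic form
\[
\langle c,\varphi\rangle:=\hT(\varphi_*c)\in\sO(V)\,\theta_s,
\]
which lies in a bounded set independent of $c$ and $\varphi$. We extend the pairing linearly to all periods. For an $R$-period $\varphi$, we use \eqref{eq:tensor} to define $\langle c,\varphi\rangle\in(\sO(V)\hot R)\theta_s$ by
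\[
\ell(\langle c,\varphi\rangle)=\langle c,\ell\circ\varphi\rangle\qquad(\ell\in R^*).
\]

\begin{Lemma}\label{lem:pairing}
The map $\varphi\mapsto\langle c,\varphi\rangle$ on $R$-periods is bounded, and it is linear over the $p$-adic completion of $\sO(V)^\circ\otimes R$. It commutes with shrinking $V$ and $L$. If $c$ is the pullback of a compactly supported class, then $\langle c,\varphi\rangle/\theta_s$ vanishes on $\cZ$.
\end{Lemma}
\begin{proof}
Boundedness, $\sO(V)^\circ$-linearity and the last two assertions are the corresponding properties of $\hT$. Multiplying $\varphi$ by $a\in R$ amounts to replacing $\ell$ by $\ell(a\,\cdot\,)$, which gives $R$-linearity. Linearity over the completion follows from boundedness.
\end{proof}

\subsection{Construction of the morphism}\label{ss:construction}

Let $d_i(X)$ be the $i$-th leading principal minor of a $g\times g$ matrix $X$, with $d_0=1$. If all of these minors lie in $\Q_p^\times(1+p^rB^\circ)$, put
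\[
e_\kappa(X)=\prod_{i=1}^g\kappa_i\big(d_i(X)/d_{i-1}(X)\big).
\]
This is the highest weight vector of \cite[\S5.2]{DRW}. It satisfies
\begin{equation}\label{eq:hst}
e_\kappa(\tr b\,X\,b')=\kappa(b)\,e_\kappa(X)\,\kappa(b')\qquad(b,b'\in\cB(B)).
\end{equation}
For a chart $(V,s)$ and $y\in\cN(\sO(V))\cB(\sO(V))$, define
\[
\eta_s(y):D\longrightarrow\sO(V_\infty)\hot R,\qquad\mu\longmapsto\int e_\kappa(\tr y\,P_s\,x)\,d\mu(x).
\]

\begin{Lemma}\label{lem:local}
Each $\eta_s(y)$ is a well-defined $R$-period. For $c\in\HH(L)$, there is a unique element $F_s(c)\in C_\kappa(\sO(V))\,\theta_s$ such that
\[
F_s(c)(y)=\langle c,\eta_s(y)\rangle\qquad\text{for all }y\in\cN(\sO(V))\cB(\sO(V)).
\]
\end{Lemma}
\begin{proof}
Put $B=\sO(V_\infty)$. Let $y=y_0+p^w\tau$ run through one polydisc of $\cN$, and let $x$ run through one coset $\{a+p^r\xi\}$ of $\TT$. Since $w\geq r$, the matrix
\[
\tr y\,P_s\,x=\tr y\,h\,(x_a+\fz x_c)
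\]
is congruent modulo $p^rB^\circ\langle\tau,\xi\rangle$ to a constant element of $\Iw^+_{\GL_g}$. By \eqref{eq:analytic}, its image under $e_\kappa$ lies in the $p$-adic completion of $B^\circ[\tau,\xi]\otimes R$. Letting the coset vary, we obtain
\[
e_\kappa(\tr y\,P_s\,x)=\sum_\nu E_\nu(x)\,\tau^\nu,
\]
where the $E_\nu$ lie in the $p$-adic completion of $B^\circ\otimes A^\circ$ and tend to $0$. By \eqref{eq:hst}, this identity persists when $x$ is multiplied on the right by an upper triangular matrix over $\Q_p$.

Put $\eta_\nu(\mu)=\int E_\nu\,d\mu$. Modulo $p^m$, the element $E_\nu$ is a finite sum of tensors, so each $\ell\circ\eta_\nu$ is continuous. For $\gamma\in L_p$, Lemma \ref{lem:charts} gives $\gamma^*E_\nu(x)=E_\nu(\gamma x)$, so $\eta_\nu$ is equivariant. Thus the $\eta_\nu$ are $R$-periods tending to $0$. By Lemma \ref{lem:pairing}, the series
\[
F_s(c)=\sum_\nu\langle c,\eta_\nu\rangle\,\tau^\nu
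\]
converges on the polydisc. Now let $y$ have coordinates $\tau$ in $\sO(V)^\circ$, and let $b\in\cB(\sO(V))$. Then $\eta_s(yb)=\kappa(b)\sum_\nu\tau^\nu\eta_\nu$ by \eqref{eq:hst}. Lemma \ref{lem:pairing} gives $\langle c,\eta_s(yb)\rangle=\kappa(b)F_s(c)(y)=F_s(c)(yb)$.
\end{proof}

One should think of $F_s(c)$ as the value of the desired form on the basis $s$. Its value on $\fs=sh$ must then be $\rho_\kappa(h)^{-1}F_s(c)$. The next proposition contains all the compatibilities between these local candidates.

\begin{Proposition}\label{prop:law}
Let $(V,s)$ and $(V',s')$ be charts of levels $L$ and $L'$, with $\fs=sh$ and $\fs=s'h'$ respectively. Let $c\in\HH(L')$, and let $\gamma\in\Delta$ satisfy $\gamma^{-1}L\gamma\subset L'$. Then, on the interior of $V_\infty\cap\gamma^{-1}(V'_\infty)$,
\[
\rho_\kappa(h)^{-1}F_s(\gamma\cdot c)=\gamma\cdot\big(\rho_\kappa(h')^{-1}F_{s'}(c)\big).
\]
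\end{Proposition}
\begin{proof}
The assertion is local, and both sides commute with shrinking the charts and the levels. We may therefore assume that $V$ lies in the interior, that $L'=\gamma^{-1}L\gamma$, and that $\gamma$ maps $V$ isomorphically onto $V'$. We identify $V$ with $V'$ and $V_\infty$ with $V'_\infty$ by $\gamma$, and omit $\gamma^*$ from objects attached to $V'$.

Write $s'=s\beta$ with $\beta\in\GL_g(\sO(V))$. Then \eqref{eq:HT} becomes
\begin{equation}\label{eq:key}
P_s\,\gamma=\beta\,P_{s'}.
\end{equation}
Its first $g$ columns give $\beta=h\,j(\gamma)\,h'^{-1}$, so $\rho_\kappa(\beta)$ is defined.

Let $y\in\cN(\Z_p)$. Then $\tr\beta y$ lies in $\cN\cB$ over $\sO(V_\infty)$. The entries of its two factors are ratios of minors of $\tr\beta y$ with nowhere vanishing denominators. Hence $\tr\beta y\in\cN(\sO(V))\cB(\sO(V))$. By \eqref{eq:key} we have $\tr y\,P_s\gamma x=\tr(\tr\beta y)\,P_{s'}x$, that is, $\eta_s(y)\circ\gamma=\eta_{s'}(\tr\beta y)$. The definition of $\gamma\cdot c$ and Lemma \ref{lem:local} now give
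\[
F_s(\gamma\cdot c)(y)=\langle c,\eta_s(y)\circ\gamma\rangle=\langle c,\eta_{s'}(\tr\beta y)\rangle=F_{s'}(c)(\tr\beta y).
\]
Therefore $F_s(\gamma\cdot c)=\rho_\kappa(\beta)F_{s'}(c)=\rho_\kappa(h)\rho_\kappa(j(\gamma))\rho_\kappa(h')^{-1}F_{s'}(c)$, as required.
\end{proof}

\begin{Theorem}\label{thm:main}
There is a unique $\Cp\hot R$-linear map
\[
\ES_\kappa:\HH(K)[1/p]\longrightarrow M_w^{\kappa+g+1}(-n)
\]
such that $\ES_\kappa(c)=\rho_\kappa(h)^{-1}F_s(c)$ on every chart, for all $c\in\HH(K)$. Moreover:
\begin{enumerate}
\item[(i)] it commutes with $G_{\Q_p}$, and with $T_\gamma$ for every $\gamma\in\Delta$;
\item[(ii)] it commutes with base change along maps of small weights $(R,\kappa)\to(R',\kappa')$;
\item[(iii)] it sends compactly supported classes to cuspforms.
\end{enumerate}
Composing with \eqref{eq:sources} gives morphisms with the same properties on $\OC^r_{\kappa,\Cp}$ and on $H^n_{\proket}(\Xb_K,\sO\!\sD^r_\kappa)$.
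\end{Theorem}
\begin{proof}
Let $c\in\HH(K)$. By Proposition \ref{prop:law} with $\gamma=1$, the sections $\rho_\kappa(h)^{-1}F_s(c)$ agree on the interiors of the overlaps of the charts. By Lemmas \ref{lem:dense} and \ref{lem:charts}, they glue to a section $\ES_\kappa(c)$ over $\Xb_{\infty,w}$. For $\gamma\in\Iw^+$ we have $\gamma\cdot c=c$, so the proposition and Lemma \ref{lem:dense} give $\gamma\cdot\ES_\kappa(c)=\ES_\kappa(c)$. Thus $\ES_\kappa(c)\in M_w^{\kappa+g+1}$.

The map is $\mathcal O_{\Cp}\otimes R$-linear, because $\eta_s(y)$ is $R$-linear. For fixed $y$ and $\ell$, the form $\ell(\langle c,\eta_s(y)\rangle)$ is determined to any given precision by a single component $c_j$, by Lemma \ref{lem:bounded} on toric opens of the interior. This component is killed by an open ideal of $R$, so linearity extends to $\Cp\hot R$.

(i) At a sufficiently small level we have $T_\gamma c=\sum_t\gamma_t\cdot c$. Proposition \ref{prop:law} gives, on the interior,
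\[
\ES_\kappa(T_\gamma c)=\sum_t\gamma_t\cdot\ES_\kappa(c)=T_\gamma\ES_\kappa(c).
\]
In particular the right-hand side extends to the boundary, uniquely by Lemma \ref{lem:dense}.

An element $\sigma\in G_{\Q_p}$ acts on the tower, commutes with $G(\Af)$, and preserves $\HT$ and $\KS$. It therefore carries a chart $(V,s)$ to a chart $(\sigma V,\sigma s)$, and $\eta_s(y)$ to $\eta_{\sigma s}(y)$ for $y\in\cN(\Z_p)$. The map $\hT$ is Galois-equivariant with values in $\Omega^n(-n)$, so $\ES_\kappa$ is Galois-equivariant.

(ii) Let $\pi:R\to R'$ be the given map. It induces $\pi_D:D\to D'$, by applying $\pi$ to the integrals of the monomials. Since $e_{\kappa'}=\pi(e_\kappa)$, we have $\ell'\circ\eta'_s(y)\circ\pi_D=(\ell'\circ\pi)\circ\eta_s(y)$ for all $\ell'\in R'^*$. Pairing with $c$ gives the assertion.

(iii) By Lemma \ref{lem:pairing}, every Taylor coefficient of $F_s(c)/\theta_s$ vanishes on the boundary. This property is preserved by $\rho_\kappa(h)^{-1}$.
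\end{proof}

\begin{Remark}\label{rem:same}
This is the morphism of \cite[\S5.2]{DRW}, although the proof does not use that fact. Theirs is induced by $\mu\mapsto\int e_\kappa(\tr y(x_a+\fz x_c))\,d\mu$, followed by the edge map and their projection formula. On an interior chart, $\rho_\kappa(h)$ turns their sheaf into $C_\kappa(\sO_V)$ and their integral into $\eta_s$. Applying $\ell\in R^*$ to the $\nu$-th Taylor coefficient is a bounded $\sO_V$-linear map $C_\kappa(\sO_V)\to\sO_V$. The projection formula is natural for such maps, and for $\sO_V$ it is the identity. The corresponding coefficient of their form is therefore $\ell(\langle c,\eta_\nu\rangle)$, and Lemma \ref{lem:dense} identifies the two forms.
\end{Remark}

\begin{Remark}
The morphism of sheaves on the cuspidal eigenvariety in \cite[\S6.3]{DRW} is obtained by restricting $\ES_\kappa$ to the parts of bounded slope and gluing. That step uses only the linearity of $\ES_\kappa$ and properties (i)--(iii), so it applies unchanged.
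\end{Remark}

\subsection{Classical weights}

Let $R=\Z_p$ and $\kappa=k=(k_1\geq\dots\geq k_g\geq0)$. Let $\mathbf V_k$ and $\mathbf W_k$ be the spaces of regular functions over $\Q_p$, on $G$ and on $\GL_g$ respectively, such that $f(\,\cdot\,b)=\prod_{i\leq g}b_{ii}^{k_i}\cdot f$ for upper triangular $b$. A function in $\mathbf V_k$ depends only on the first $g$ columns. Restriction embeds $\mathbf V_k$ in $A^\circ[1/p]$, and dually $D$ maps onto an $\Iw^+$-stable lattice $\Lambda\subset\mathbf V_k^\vee$.

The group $\GL_g$ acts on $\mathbf W_k$ by $(\rho(\beta)f)(y)=f(\tr\beta y)$. A section of the automorphic bundle $\uom^{k+g+1}=\uom^k\otimes\Omega^n(\log\cZ)$ is a rule that assigns to each local basis $s$ of $\uom$ an element
\[
F_s\in\mathbf W_k\otimes\Omega^n(\log\cZ),\qquad\text{with }F_s=\rho(\beta)F_{s\beta}.
\]
A \textbf{classical form} is a global section over $\Xb_K$. It defines the element $F_\fs$ of $M_w^{k+g+1}$.

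Put $k_{g+1}=0$. On matrices whose leading minors are units, $e_k$ is the polynomial $\prod_id_i^{k_i-k_{i+1}}$, and in this subsection $e_k$ denotes that polynomial. Let $V$ be \emph{any} good affinoid and $s$ \emph{any} basis of $\uom$ on $V$, and define $P_s$ by $\HT=sP_s$. Then
\begin{equation}\label{eq:algebraic}
e_k(\tr y\,P_s\,x)\in\mathbf W_k\otimes\mathbf V_k\otimes\sO(V_\infty).
\end{equation}
This tensor is the expression in the basis $s$ of the map $\mathbf V_k^\vee\to\uom^k\otimes\hO$ induced by $\HT$. Following that map by the edge map of Theorem \ref{thm:scholze} gives the \textbf{classical Eichler--Shimura morphism} (cf.\ \cite[\S5.3]{DRW})
\[
\ES_k^{\rm alg}:H^n_{\et}(\X_K,\mathbf V_k^\vee)\otimes\Cp\longrightarrow H^0(\X_K,\uom^{k+g+1})(-n).
\]

\begin{Theorem}\label{thm:classical}
The images of $\ES_k$ and $\ES_k^{\rm alg}$ consist of classical forms. On $\OC^r_{k,\Cp}$, the map $\ES_k$ is the composite
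\[
\OC^r_{k,\Cp}\to H^n_{\et}(\X_K,\mathbf V_k^\vee)\otimes\Cp\xrightarrow{\ \ES_k^{\rm alg}\ }H^0(\Xb_K,\uom^{k+g+1})(-n)\to M_w^{k+g+1}(-n).
\]
\end{Theorem}
\begin{proof}
The pairing of \S\ref{ss:pairing} uses only that $V$ is good. The coordinates of \eqref{eq:algebraic} in a basis of $\mathbf W_k$ are finitely many periods, which factor through $\Lambda$. Pairing them with $c\in\HH(K)$ defines $F_s(c)\in\mathbf W_k\otimes\sO(V)\theta_s$ for every pair $(V,s)$ as above. On a chart, this is the element of Lemma \ref{lem:local}.

For $\gamma\in\Iw^+$, identity \eqref{eq:key} gives $F_s(c)=\rho(\beta)\gamma^*F_{s'}(c)$ as before; no condition on $\beta$ is needed now. Finitely many $V_\infty$ cover $\Xb_\infty$, and we may take the $V$ to have a common principal level $L$. The $F_s(c)$ then glue to a $K/L$-invariant section of $\uom^{k+g+1}$ on $\Xb_L$, that is, to a classical form $F$. On a chart we have $F_\fs=\rho(h)^{-1}F_s(c)=\ES_k(c)$.

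The same construction applies with $\Lambda$ in place of $D$, and $F$ depends only on the image of $c$ under $D\to\Lambda$. For a class in $H^n_{\et}(\X_K,\Lambda)\otimes\mathcal O_{\Cp}$, the pushforward by a period comes from $H^n_{\proet}(V^\circ,\hO^+)$. On such classes $\hT$ is the edge map, by Lemma \ref{lem:bounded}. So for these classes the construction gives $\ES_k^{\rm alg}$.
\end{proof}

\appendix
\section{Two estimates on the Hodge--Tate edge map}\label{s:appendix}

In this appendix, $Y$ is any smooth rigid space of dimension $n$ over $\Cp$. We put
\[
\widehat H(Y)=\varprojlim_mH^n_{\et}(Y,\sO^+/p^m).
\]

\subsection{Boundedness}

Let $\mathbb T$ be the circle $\{|q|=1\}$. Call $Y$ \textbf{toric} if it is affinoid and has a map to $\mathbb T^n$ that is a composite of rational embeddings and finite \'etale maps. Toric opens form a basis of the topology \cite[Lemma 5.2]{Sch}. On a toric $Y$, we measure $n$-forms by the norm of their coefficient with respect to $\dlog q_1\wedge\dots\wedge\dlog q_n$. Extracting $p$-power roots of the coordinates gives a pro-\'etale cover $\widetilde Y\to Y$ with group $\Gamma\simeq\Z_p^n$.

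\begin{Theorem}[Scholze]\label{thm:scholze}
Let $\nu:Y_{\proet}\to Y_{\et}$ be the projection.
\begin{enumerate}
\item[(i)] The sheaf $\hO^+$ is $p$-torsion free and $\hO^+/p^m=\sO^+/p^m$. The \'etale and pro-\'etale cohomology groups of the latter sheaf agree.
\item[(ii)] There is a canonical $\sO$-linear isomorphism $R^n\nu_*\hO\cong\Omega^n(-n)$. It gives a map
\[
\edge:H^n_{\proet}(Y,\hO)\longrightarrow\Omega^n(Y)(-n),
\]
compatible with \'etale pullback and with conjugation by $G_{\Q_p}$.
\item[(iii)] If $Y$ is toric, then for all $i$ the map $H^i_{\rm cts}(\Gamma,\hO^+(\widetilde Y))\to H^i_{\proet}(Y,\hO^+)$ is an almost isomorphism, and $H^i_{\rm cts}(\Gamma,\sO(Y))\to H^i_{\rm cts}(\Gamma,\hO(\widetilde Y))$ is an isomorphism.
\end{enumerate}
\end{Theorem}

Part (i) is \cite[Lemma 4.2 and Corollary 3.17]{Sch}, and part (ii) is \cite[Proposition 3.23 and Lemma 3.24]{Sur}. For part (iii), see \cite[Lemmas 4.5, 4.10 and 5.5]{Sch} and the proof of \cite[Proposition 3.23]{Sur}.

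\begin{Lemma}\label{lem:bounded}
There is an $\sO^+(Y)$-linear map $\hT:\widehat H(Y)\to\Omega^n(Y)(-n)$ that agrees with $\edge$ on classes coming from $H^n_{\proet}(Y,\hO^+)$. It is compatible with \'etale pullback and with $G_{\Q_p}$. If $Y$ is toric, there is a constant $C_Y$ such that, for all $x=(x_m)\in\widehat H(Y)$,
\[
|\hT(x)|\leq C_Y,\qquad\text{and}\qquad|\hT(x)|\leq C_Y\,p^{-m}\ \text{ if }x_m=0 .
\]
\end{Lemma}
\begin{proof}
Let $Y$ be toric, and write $H^i=H^i_{\proet}(Y,\hO^+)$. The cohomology of $\Gamma$ is computed by the Koszul complex on generators $\gamma_1,\dots,\gamma_n$. By (iii), we have $pH^{n+1}=0$, and every element of $pH^n$ is the class of an element of $\hO^+(\widetilde Y)$. Also by (iii), the continuous map of Banach spaces
\[
\sO(Y)\oplus\hO(\widetilde Y)^n\longrightarrow\hO(\widetilde Y),\qquad(f,b_1,\dots,b_n)\longmapsto f+\sum_i(\gamma_i-1)b_i
\]
is surjective, and hence open. After inverting $p$, every element of $pH^n$ is thus the class of some $f$ in a fixed bounded subset of $\sO(Y)$. Since $\edge$ is $\sO(Y)$-linear, the set $\edge(H^n)$ is bounded.

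Now let $x\in\widehat H(Y)$. By (i), there is an exact sequence
\[
0\longrightarrow H^n/p^m\longrightarrow H^n_{\et}(Y,\sO^+/p^m)\longrightarrow H^{n+1}.
\]
So $px_m$ lifts to an element $\tilde x_m\in H^n$, which is unique modulo $p^m$. In particular $\tilde x_{m+1}\equiv\tilde x_m\pmod{p^m}$. As $\edge(H^n)$ is bounded, the limit
\[
\hT(x)=p^{-1}\lim_m\edge(\tilde x_m)
\]
exists, is independent of the lifts, and satisfies both estimates. It inherits linearity and naturality from $\edge$. For general $Y$, naturality allows us to glue over a toric cover.
\end{proof}

\subsection{Logarithmic poles}

Let $\mathbb D$ be the closed unit disc. We use Kiehl's tubular neighbourhood theorem \cite[Theorem 1.18]{Kie}, in the form recalled in \cite[Example 2.3.17]{DLLZ}: a smooth rigid space with a normal crossings divisor is \'etale locally of the form $S\times\mathbb D^k$, with $S$ smooth and the divisor given by $q_1\cdots q_k=0$.

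\begin{Proposition}\label{prop:log}
Let $V$ be a smooth affinoid of dimension $n$, let $Z\subset V$ be a normal crossings divisor, and let $\theta$ be a basis of $\Omega^n(\log Z)$. Let $\iota:V^\circ=V\smallsetminus Z\to V$ be the inclusion.
\begin{enumerate}
\item[(i)] The image of $\hT:\widehat H(V^\circ)\to\Omega^n(V^\circ)$ is a bounded subset of $\sO(V)\theta$.
\item[(ii)] If every component $x_m$ of $x\in\widehat H(V^\circ)$ comes from $H^n_{\et}(V,\iota_!(\sO^+/p^m))$, then $\hT(x)/\theta$ vanishes on $Z$.
\end{enumerate}
\end{Proposition}
\begin{proof}
An extension across $Z$ is unique if it exists, and a surjection of affinoids preserves supremum norms. Both assertions can therefore be checked on a finite family of affinoids that covers $V$ for the \'etale topology. So we may assume that $V=S\times\mathbb D^k$ with $S$ toric, that $Z=\{q_1\cdots q_k=0\}$, and that $\theta=\theta_S\wedge\dlog q_1\wedge\dots\wedge\dlog q_k$, where $\theta_S$ is the toric volume form. Expand
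\[
\hT(x)=\sum_{e\in\Z^k}f_e\,q^e\,\theta,\qquad f_e\in\sO(S).
\]
Let $Y=S\times\mathbb T^k$, which is toric. For a tuple $a=(a_1,\dots,a_k)$ of non-zero elements of $\mathcal O_{\Cp}$, let $i_a:Y\to V^\circ$ be the open immersion that multiplies $q_i$ by $a_i$. It preserves $\theta$. By the naturality of $\hT$,
\begin{equation}\label{eq:cauchy}
\max_e|f_e|\,|a^e|=|i_a^*\hT(x)|=|\hT(i_a^*x)|\leq C_Y,
\end{equation}
and the constant depends neither on $a$ nor on $x$.

(i) Let $a_i\to0$ in \eqref{eq:cauchy}, keeping the other entries of $a$ equal to $1$. This shows that $f_e=0$ whenever $e_i<0$. The expansion is thus a power series that converges on $Y$, and hence on $V$. Its norm is at most $C_Y$.

(ii) Fix $m$ and put $\mathscr F=\iota_!(\sO^+/p^m)$. This sheaf vanishes along $q_1=0$. It is therefore the increasing union of its subsheaves $\mathscr F_l$, where $\mathscr F_l$ is the extension by zero of the restriction of $\mathscr F$ to $\{|q_1|\geq p^{-l}\}$. As $V$ is quasi-compact and quasi-separated, its \'etale cohomology commutes with filtered colimits \cite[\S2.3]{Hub}. So $x_m$ comes from $H^n_{\et}(V,\mathscr F_l)$ for some $l$.

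Take $a=(a_1,1,\dots,1)$ with $|a_1|<p^{-l}$. Then $i_a^*\mathscr F_l=0$, so $i_a^*x_m=0$. By Lemma \ref{lem:bounded}, the bound in \eqref{eq:cauchy} improves to $C_Yp^{-m}$. Hence $|f_e|\leq C_Yp^{-m}$ whenever $e_1=0$. Since $m$ is arbitrary, these $f_e$ vanish. The same argument applies to $q_2,\dots,q_k$.
\end{proof}

\end{document}
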